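# A short proof of the VC-density bound for theories of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko proved that in a theory of finite U-rank $d$ without the finite cover property, every formula $\varphi(x;y)$ has shatter function $O(t^{d|y|})$. We prove this in about a page, by direct induction on U-rank. Apart from compactness, the proof uses only the stationarity of types over models and Lascar's inequality. It needs no hypothesis about the finite cover property. In an independent final section we give short proofs of the same authors' two theorems on abelian groups.

## 1. Introduction

Let $T$ be a complete theory with infinite models, and let $\mathbb M$ be a $\kappa$-saturated model, where $\kappa>|T|$ is a strong limit cardinal. *Small* means of size less than $\kappa$. A *type-definable* set is an intersection of a small family of definable sets.

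Fix a finite set $\Delta(x;y)$ of formulas. Write $a\equiv_b a'$ if $\varphi(a;b)\leftrightarrow\varphi(a';b)$ holds for all $\varphi\in\Delta$. This equivalence relation has finitely many classes, all definable, which we call *$b$-classes*. Two tuples have the same *$\Delta$-type over $B$* if they are $\equiv_b$-equivalent for every $b\in B$.

For $X\subseteq\mathbb M^{|x|}$ and finite nonempty $B\subseteq \mathbb M^{|y|}$, let $N(X,B)$ be the number of $\Delta$-types over $B$ realized in $X$. Put
$$\pi^*_\Delta(t)=\max_{|B|=t}N(\mathbb M^{|x|},B).$$

**Theorem 1.** *If $T$ is stable and every 1-type has U-rank at most $d<\omega$, then $\pi^*_\Delta(t)=O(t^{d|x|})$.*

The shatter function $\pi_\varphi$ of $\varphi(x;y)$ is $\pi^*_{\{\varphi\}}$ with the roles of $x$ and $y$ exchanged. So Theorem 1 gives $\pi_\varphi(t)=O(t^{d|y|})$, and $\varphi$ has VC density at most $d|y|$. Theories without the finite cover property ("nfcp") are stable [S, Theorem II.4.2]. Hence Theorem 1 contains the main theorem of [ADHMS], their Theorem 1.1.

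The same argument gives the local form of that result, which is proved for nfcp theories in [ADHMS, Theorem 3.1]. Let $S_\Delta(\mathbb M)$ be the Stone space of complete $\Delta$-types over $\mathbb M$.

**Theorem 2.** *If $S_\Delta(\mathbb M)$ has finite Cantor–Bendixson rank $\rho=R_\Delta(T)$, then $\pi^*_\Delta(t)=O(t^\rho)$.*

### Earlier proofs

The proof in [ADHMS, §3] works with local ranks and multiplicities. It uses the finite equivalence relation theorem in $\mathbb M^{\mathrm{eq}}$. It also uses three consequences of nfcp due to Shelah: finite witnesses for rank, definability of rank, and boundedness of multiplicity. Three lemmas then show that each $\Delta$-type over $B$ is determined, up to boundedly many choices, by $\rho$ elements of $B$. The comparison $R_\Delta\le \mathrm U$ and Lascar's inequality finish the proof.

The simplest later route I know is through Bhaskar's work [B]. He identifies $R_\varphi$ with the growth exponent of the *thicket shatter function*, which counts realized leaves of decision trees and dominates $\pi^*_\varphi$. His upper bound combines a counting theorem for set systems that forbid a finite unordered tree, a translation between rank and infinite trees, and compactness. Together with $R_\varphi\le\mathrm U$ and Lascar's inequality, this already gives the bound without nfcp. I therefore do not claim the removal of that hypothesis as new.

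### What is new

The contribution is the proof. Our proof of Theorem 1 uses no local ranks, multiplicities, imaginaries or trees, and no comparison between different ranks.

The key is the induction hypothesis: a set of rank $r$ is contained in a member of some definable family that satisfies the bound $O(|B|^r)$ uniformly. Compactness then supplies the uniformity for which nfcp was used, and the counting is a single union bound.

The underlying principle, that all but one piece of a cut has smaller rank, is old. It appears in Shelah's 2-rank [S], Littlestone's mistake bound [Li], Heintz's cell count for algebraic varieties [He], and [B].

Section 2 contains the complete proofs of Theorems 1 and 2. Section 3 is independent of it and reproves the other two theorems in the introduction of [ADHMS].

## 2. Proof of the main theorem

We use two textbook facts about stable theories (see [P, Chapter 1] and [La]).

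* **Stationarity.** A complete type over a model has exactly one nonforking extension to each larger model. If the type has finite U-rank, every other extension has smaller U-rank, by the definition of U.
* **Lascar's inequality.** If all 1-types have U-rank at most $d<\omega$, then all $m$-types have U-rank at most $dm$.

Let $r\ge-1$ be an integer. Call a parameter-free formula $\psi(x;w)$ **$r$-thin** if there is a constant $C$ such that
$$N(\psi(\mathbb M;e),B)\le C|B|^r\qquad\text{for all $e$ and all finite nonempty $B$.}$$
Call a set **$r$-thin** if it is contained in an instance $\psi(\mathbb M;e)$ of an $r$-thin formula. The empty set is $r$-thin for every $r$.

A disjunction $\psi_1(x;w_1)\vee\psi_2(x;w_2)$ of $r$-thin formulas is $r$-thin. So finite unions of $r$-thin sets are $r$-thin, and compactness gives:

$(*)$ *A type-definable set covered by a small family of $r$-thin sets is $r$-thin.*

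**Lemma 3.** *Let $X$ be type-definable and $r\ge0$. Suppose that for every $b$, the set $X\cap E$ is $(r-1)$-thin for all $b$-classes $E$ but at most one. Then $X$ is $r$-thin.*

*Proof.* Write $X=\bigcap\mathcal D$, where $\mathcal D$ is a small family of definable sets closed under finite intersections.

Given $b$, the hypothesis provides an $(r-1)$-thin formula $\psi$ and a tuple $e$ such that $X\setminus\psi(\mathbb M;e)$ lies in one $b$-class. By compactness, $D\setminus\psi(\mathbb M;e)$ lies in that class for some $D\in\mathcal D$. So $b$ satisfies the first-order formula
$$\chi_{D,\psi}(y):\qquad \exists w\ \ \forall x,x'\in D\setminus\psi(\mathbb M;w)\quad x\equiv_y x'.$$

The formulas $\chi_{D,\psi}$, with $D\in\mathcal D$ and $\psi$ an $(r-1)$-thin formula, thus form a small cover of $\mathbb M^{|y|}$. By compactness, finitely many of them suffice. Intersect their sets $D$ and take the disjunction of their formulas $\psi$, with disjoint parameter variables. This gives a single $D\in\mathcal D$ and a single $(r-1)$-thin $\psi$ such that $\forall y\,\chi_{D,\psi}(y)$ holds.

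Write $D=\theta(\mathbb M;c)$ with $\theta(x;z)$ parameter-free. Let $\sigma(z)$ be the parameter-free formula $\forall y\,\chi_{\theta(\mathbb M;z),\psi}(y)$. Since $\sigma(c)$ holds, it suffices to show that $\theta(x;z)\wedge\sigma(z)$ is $r$-thin.

Any nonempty instance of this formula has the form $D'=\theta(\mathbb M;c')$, where $\sigma(c')$ holds. For each $b\in B$, choose $e_b$ such that $D'\setminus\psi(\mathbb M;e_b)$ lies in one $b$-class. The elements of $D'$ outside all the sets $\psi(\mathbb M;e_b)$ have the same $\Delta$-type over $B$. Hence, if $C$ is the constant for $\psi$,
$$N(D',B)\ \le\ 1+\sum_{b\in B}N(\psi(\mathbb M;e_b),B)\ \le\ 1+|B|\cdot C|B|^{r-1}\ \le\ (1+C)|B|^r.\qquad\square$$

**Proof of Theorem 1.** We prove the following by induction on $r\ge-1$:

> If $X$ is type-definable over a small model $M$, and $\mathrm U(a/M)\le r$ for all $a\in X$, then $X$ is $r$-thin.

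If $r=-1$, then $X$ is empty. Let $r\ge0$. By $(*)$, we may assume that $X$ is the set of realizations of one complete type $p$ over $M$.

Given $b$, choose a small model $M'$ containing $M$ and $b$. The realizations of the unique nonforking extension of $p$ to $M'$ lie in one $b$-class. For any other $b$-class $E$, the set $X\cap E$ is type-definable over $M'$, and its elements $a$ satisfy $\mathrm U(a/M')\le r-1$. So $X\cap E$ is $(r-1)$-thin by induction. Lemma 3 now shows that $X$ is $r$-thin.

By Lascar's inequality, the statement applies to $X=\mathbb M^{|x|}$ with $r=d|x|$. This is the theorem. $\square$

**Proof of Theorem 2.** Identify each Boolean combination $X$ of instances of $\Delta$ with a clopen set $[X]\subseteq S_\Delta(\mathbb M)$. We show by induction on $r\geq-1$ that $X$ is $r$-thin if every point of $[X]$ has rank at most $r$.

If $r=-1$, then $X$ is empty. If $r\ge0$, the points of rank $r$ in $[X]$ form a compact discrete set, so there are finitely many. After partitioning $[X]$ into finitely many clopen sets, we may assume there is at most one. Then, for every $b$, all but at most one of the sets $[X\cap E]$, with $E$ a $b$-class, contain no point of rank $r$. Induction and Lemma 3 show that $X$ is $r$-thin. Now take $X=\mathbb M^{|x|}$ and $r=\rho$. $\square$

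## 3. The theorems on abelian groups

Let $A$ be an infinite abelian group. Since $\pi^*_\Delta$ depends only on the theory, we may count types in $A$ itself. Let $\operatorname{vc}(m)$ be the supremum of the VC densities of formulas with $m$ parameter variables. Equivalently,
$$\operatorname{vc}(m)=\sup_{\varphi(x;y),\ |x|=m}\ \inf\{s\geq 0:\pi^*_\varphi(t)=O(t^s)\}.$$

Write $A[n]=\{a:na=0\}$. A prime $p$ is *singular* if $A[p]$ or $A/pA$ is infinite. Put
$$V_p(u)=(p^uA)[p]=p^u\cdot\big(A[p^{u+1}]\big),\qquad \mathcal U_p=\{u\ge0: V_p(u)/V_p(u+1)\text{ is infinite}\}.$$
Let $d_p\le\infty$ be the supremum of the sizes of finite subsets of $\mathcal U_p$ that contain no two consecutive integers.

**Theorem 4** ([ADHMS, Theorem 1.3]). *The following are equivalent:*

1. $\operatorname{vc}(1)<\infty$.
2. *There is $d$ such that $\operatorname{vc}(m)\le dm$ for all $m$.*
3. *Only finitely many primes are singular, and every $\mathcal U_p$ is finite.*

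**Theorem 5** ([ADHMS, §5.1]). *If $A$ has finite exponent, then $\operatorname{vc}(m)=m\sum_p d_p$.*

Theorem 5 contains [ADHMS, Theorem 1.2], because $d_p\le\min\{|\mathcal U_p|,\lfloor \frac12\max\mathcal U_p\rfloor+1\}$, with $\max\emptyset=0$.

We follow [ADHMS] in reducing to the breadth of a lattice of subgroups. We do not need their analysis of join-irreducible elements, Dilworth's theorem, their study of homocyclic groups, or Szmielew's classification. Halevi and Palacín [HP] later used that classification to obtain an exact formula for all abelian groups, which we do not reprove.

We use the following standard facts about positive-primitive (p.p.) formulas [Ho, Appendices A.1 and A.2].

* Every formula is equivalent in $A$ to a Boolean combination of p.p. formulas (Baur–Monk).
* The p.p. formulas define subgroups, are preserved by homomorphisms, and commute with direct sums. If $\eta(x;y)$ is p.p., then $\eta(x;b)$ defines the empty set or a coset of the subgroup defined by $\eta(x;0)$.
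* Every p.p. subgroup of $A$ is a finite intersection of *basic* subgroups. These are the groups $A[n]$ with $n\ge1$, and the groups
$$D_p(i,j)=\{a:p^ja\in p^{i+j}A\}=p^iA+A[p^j]\qquad(i,j\ge0).$$

For subgroups $(H_i)_{i\in I}$ of $A^m$ and $J\subseteq I$, write $H_J=\bigcap_{i\in J}H_i$, with $H_\emptyset=A^m$. The *breadth* $\beta_m\le\infty$ is the least $d$ such that every finite family of p.p. subgroups of $A^m$ has a subset $J\subseteq I$ with $|J|\le d$ and $[H_J:H_I]<\infty$.

### Upper and lower bounds

**Lemma 6.** $\operatorname{vc}(m)\le\beta_m\le m\beta_1$.

The first inequality and its proof are from [ADHMS, §4.5]. The second was obtained in [HP] through dp-rank. Our direct argument is an instance of the subadditivity of reduced rank in modular lattices [J, §9].

*Proof.* For the first inequality, assume $\beta_m<\infty$. By Baur–Monk, it suffices to count $\Delta$-types for a finite set $\Delta$ of p.p. formulas $\eta_i(x;y)$. Let $H_i$ be defined by $\eta_i(x;0)$.

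For $a\in A^m$, let $I$ be the set of those $i$ for which $\eta_i(a;b)$ holds for some $b\in B$. The set $I$ and the coset $a+H_I$ determine the $\Delta$-type of $a$ over $B$. For each possible $I$, fix $J\subseteq I$ as in the definition of $\beta_m$. The coset $a+H_J$ is defined by $\bigwedge_{i\in J}\eta_i(x;b_i)$ for some $b_i\in B$. Thus there are at most $[H_J:H_I]\,|B|^{\beta_m}$ possibilities for $a+H_I$. Summing over $I$ gives the bound.

For the second inequality, we show that $\beta_{m+1}\le\beta_1+\beta_m$ when the right side is finite. Let $\pi:A^{m+1}\to A^m$ forget the first coordinate, so that $\ker\pi\cong A$. Let $(H_i)_{i\in I}$ be a finite nonempty family of p.p. subgroups of $A^{m+1}$.

Choose $J\subseteq I$ with $|J|\le\beta_1$ such that $H_I\cap\ker\pi$ has finite index in $F=H_J\cap\ker\pi$. Put $G_i=H_J\cap H_i$. The groups $\pi G_i$ are p.p., so we can choose $J'\subseteq I$ with $|J'|\le\beta_m$ such that $P=\bigcap_{i\in I}\pi G_i$ has finite index in $P'=\bigcap_{i\in J'}\pi G_i$.

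Since $G_i\supseteq H_I\cap\ker\pi$, the group $G_i$ has finite index in
$$G_i+F=H_J\cap\pi^{-1}(\pi G_i).$$
Intersecting over $i\in I$ shows that $H_I$ has finite index in $H_J\cap\pi^{-1}P$, and hence in $H_J\cap\pi^{-1}P'$. The last group contains $H_{J\cup J'}$, so $[H_{J\cup J'}:H_I]<\infty$. $\square$

The next lemma is a variant of the lower-bound construction in [ADHMS, §4.5].

**Lemma 7.** *Let $H_1,\dots,H_r$ be p.p. subgroups of $A$, and let $K_1,\dots,K_r$ be subgroups of $A$. Suppose that $K_i\subseteq H_j$ for $i\ne j$, and that each $K_i/(K_i\cap H_i)$ is infinite. Then $\operatorname{vc}(m)\ge rm$.*

*Proof.* Choose $k_{i,1},\dots,k_{i,t}\in K_i$ distinct modulo $H_i$. Put $b_s=(k_{1,s},\dots,k_{r,s})$, and let
$$\varphi(x;y)=\bigvee_{l\le m}\ \bigvee_{i\le r}\ (x_l-y_i\in H_i).$$
Given indices $s(l,i)\in\{1,\dots,t\}$, put $a_l=\sum_i k_{i,s(l,i)}$. Then $a_l\equiv k_{i,s(l,i)}$ modulo $H_i$. So $\varphi(a;b_s)$ holds exactly when $s$ is one of the $s(l,i)$. Hence $\pi^*_\varphi(t)\ge\binom t{rm}$. $\square$

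**Corollary 8.** $\operatorname{vc}(m)\ge m\sum_p d_p$.

*Proof.* Let $u_1<\dots<u_r$ be elements of $\mathcal U_p$, no two of them consecutive. The integers $j_l=u_l+1-l$ are nonnegative and strictly increasing. Put
$$H_l=D_p(l,j_l),\qquad K_l=p^{l-1}\cdot\big(A[p^{u_l+1}]\big).$$
If $l'<l$, then $K_l\subseteq p^{l'}A\subseteq H_{l'}$. If $l'>l$, then $K_l\subseteq A[p^{j_l+1}]\subseteq H_{l'}$. Multiplication by $p^{j_l}$ induces an isomorphism
$$K_l/(K_l\cap H_l)\cong V_p(u_l)/V_p(u_l+1),$$
and this group is infinite.

Each $K_l$ is a $p$-group, so it lies in $q^iA\subseteq D_q(i,j)$ for every prime $q\ne p$. We may therefore combine these families for any finite set of primes and apply Lemma 7. $\square$

### Proof of Theorem 4

The implication (2)⇒(1) is trivial.

**(1)⇒(3).** Each $\mathcal U_p$ is finite by Corollary 8. Suppose that infinitely many primes are singular. For every $r$, there are then distinct primes $p_1,\dots,p_r$ such that either all $A[p_i]$ are infinite or all $A/p_iA$ are infinite. Put $n_i=\prod_{j\ne i}p_j$.

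In the first case, take $K_i=A[p_i]$ and $H_i=A[n_i]$, so that $K_i\cap H_i=0$. In the second case, take $K_i=n_iA$ and $H_i=p_iA$, so that $K_i+H_i=A$. In both cases Lemma 7 gives $\operatorname{vc}(1)\ge r$. Since $r$ is arbitrary, this contradicts (1).

**(3)⇒(2).** By Lemma 6, it suffices to bound $\beta_1$. We need only consider families of basic subgroups. Indeed, write each member of a given family as an intersection of basic subgroups. If $d$ of these basic subgroups suffice, then so do the at most $d$ members they came from.

Let $S$ be the set of singular primes, and choose $h\geq0$ larger than every element of $\bigcup_{p\in S}\mathcal U_p$. From a finite family of basic subgroups, select a subfamily as follows.

* Among the groups $A[n]$, if there are any, keep an arbitrary one. For each $p\in S$, also keep one for which $n$ has least $p$-adic valuation. Let $g$ be the gcd of all the $n$. The gcd of those kept is $gk$, where $k$ has no singular prime factor. Multiplication by $g$ embeds $A[gk]/A[g]$ in the finite group $A[k]$.

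* Discard every $D_p(i,j)$ with $p\notin S$. Such a group contains $p^iA$, so it has finite index in $A$.

* For each $p\in S$, sort the groups $D_p(i,j)$ into classes according to $\min(j,h)$. From each class, keep one member with the largest $i$. To justify this, note that $D_p(i,j+1)=D_p(i,j)+A[p^{j+1}]$. Multiplication by $p^j$ on $A[p^{j+1}]$ therefore gives
$$D_p(i,j+1)/D_p(i,j)\cong V_p(j)/V_p(i+j),$$
which is finite for $j\ge h$. So a kept group $D_p(i,j)$ has the finite-index subgroup $D_p(i,\min(j,h))$, and this subgroup lies in every member of its class.

Each step enlarges the intersection by only a finite index. Hence $\beta_1\le1+|S|(h+2)$. $\square$

### Proof of Theorem 5

By Lemma 6 and Corollary 8, it suffices to show that $\beta_1\le\sum_pd_p$. By Prüfer's theorem, $A$ is a direct sum of cyclic groups of prime-power order. Thus $A$ is the direct sum of a finite group $F$ and infinitely many copies of $\mathbb Z/p^n$ for each $(p,n)$ in
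$$\Lambda=\{(p,u+1):u\in\mathcal U_p\}.$$

Let $(\eta_i(x))_{i\in I}$ be finitely many p.p. formulas, defining subgroups $H_i$ of $A$. In $\mathbb Z/p^n$, the formula $\eta_i$ defines the subgroup generated by $p^{f_i(p,n)}$, where $0\le f_i(p,n)\le n$. For $n\le n'$, both the projection $\mathbb Z/p^{n'}\to\mathbb Z/p^n$ and the embedding $\mathbb Z/p^n\to\mathbb Z/p^{n'}$ preserve $\eta_i$. Therefore
$$0\le f_i(p,n')-f_i(p,n)\le n'-n.\tag{$\dagger$}$$

Choose a minimal $J\subseteq I$ such that $\max_{i\in J}f_i=\max_{i\in I}f_i$ on $\Lambda$. Then $[H_J:H_I]\le|F|$. By minimality, each $i\in J$ has a point $(p_i,n_i)\in\Lambda$ at which $f_i$ exceeds every other $f_j$ with $j\in J$.

Suppose that $i,j\in J$ are distinct, $p_i=p_j=p$, and $n_i\le n_j$. Then
$$f_j(p,n_j)\ \ge\ f_i(p,n_j)+1\ \ge\ f_i(p,n_i)+1\ \ge\ f_j(p,n_i)+2.$$
By $(\dagger)$, we get $n_j-n_i\ge2$. So at most $d_p$ indices $i\in J$ have $p_i=p$, and $|J|\le\sum_pd_p$. $\square$
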